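# Unary unambiguity in linear time, and the true size of the GCD sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drabik, Dürr, Frei, Mazowiecki and Węgrzycki showed that unambiguity of a unary NFA can be decided in almost linear time. They conjectured a near-linear bound and reduced it to an open question about sums of greatest common divisors. We give a deterministic linear-time algorithm, which is optimal. We also answer the GCD question, in the negative. For distinct positive integers with sum $N$, the maximum of $\sum_{i,j}\gcd(x_i,x_j)$ is $N\exp\big((2\sqrt{\log 2}+o(1))\sqrt{\log N/\log\log N}\big)$. Finally, we extend their lower bounds for binary alphabets to every transition density. For unambiguity and polynomial ambiguity, we base these bounds on an assumption that is both necessary and sufficient.

## 1. Introduction

An NFA $\mathcal A=(Q,\Sigma,\delta,I,F)$ has $n=|Q|$ states and $m=|\delta|$ transitions. It is *unambiguous* if every word has at most one accepting run. It is *finitely* or *polynomially ambiguous* if the number of accepting runs is bounded by a constant or by a polynomial in the length of the word, respectively. It is *trim* if every state lies on an accepting run, and *unary* if $|\Sigma|=1$. Unary unambiguity asks whether all source-to-target walks in a digraph have different lengths.

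We use the standard word RAM with words of logarithmic length. Logarithms are natural unless a base is shown.

### Previous results

Unambiguity and polynomial ambiguity can be decided in quadratic time, and finite ambiguity in cubic time [2, 3]. Determinisability of unambiguous $(\min,+)$-weighted automata can be decided in quadratic time [5]. Drabik et al. [1, Theorems 1.1 and 1.2] gave matching conditional lower bounds in terms of the size of the automaton. The quadratic bounds assume the Orthogonal Vectors (OV) or the $k$-Cycle hypothesis, and the cubic bound assumes the 3-OV hypothesis.

For unary automata, they solved three of these four problems in linear time. The exception is unambiguity, for which they obtained $O(m)+n^{1+o(1)}$ [1, Theorem 1.3(a)]. More precisely, their bound is $O(m+n\log^2 n+G(O(n)))$, where

$$G(N)=\max\Big\{\sum_{a,b\in S}\gcd(a,b)\ :\ S\subseteq\mathbb Z_{>0},\ \sum_{a\in S}a\le N\Big\}.$$

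Using estimates for Gál sums (see [9, 10]), they noted that

$$G(N)\le N\exp\Big(O\big(\sqrt{\log N\,\log\log\log N/\log\log N}\big)\Big).$$

They conjectured that their running time is near-linear, and asked whether $G(N)\le N(\log N)^{O(1)}$.

The better estimate $G(N)\le N\exp\big((2+o(1))\sqrt{\log N/\log\log N}\big)$ can be deduced from recent work of Fornal and Sun [12, Proposition 2.1]; see also Hilberdink [11]. I know of no better published bound, either for $G$ or for unary unambiguity.

### New results

The main result closes the gap in the unary case.

**Theorem 1.** *Unambiguity of a unary NFA can be decided deterministically in time $O(n+m)$. If the automaton is ambiguous, the algorithm also returns the length of a word with two accepting runs.*

*Every trim unambiguous unary NFA satisfies $m+|I|+|F|\le 2n+1$, and this is sharp for every $n\ge1$. Hence, on trim inputs, the decision takes time $O(n)$.*

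The previous bound on the number of transitions was $m\le 12n$ [1]. Word-level parallelism is used in just one lemma. Without it, the algorithm runs in time $O(m+n\log n)$.

The second result shows that the analysis proposed in [1] cannot give even a near-linear bound.

**Theorem 2.** *As $N\to\infty$,*
$$G(N)=N\exp\left(\big(2\sqrt{\log 2}+o(1)\big)\sqrt{\frac{\log N}{\log\log N}}\right).$$

Here $2\sqrt{\log 2}=1.665\ldots$. The same formula holds if the sum must equal $N$: take an extremal set for $\lfloor (N-1)/2\rfloor$ and add one element.

The third result concerns binary alphabets. Write $\mathsf{Unamb}$, $\mathsf{Poly}$, $\mathsf{Fin}$ and $\mathsf{Det}$ for the four problems above. Write $\mathsf{Int}_k$ for intersection emptiness of $k$ NFAs. For $\alpha\in[1,2]$, let $\mathrm{ex}_\alpha(\Pi)$ be the infimum of all $c\ge\alpha$ such that $\Pi$ is solvable in time $O(n^c)$ on binary instances with at most $n$ states and $n^\alpha$ transitions. Algorithms may be taken to be deterministic throughout or randomised throughout.

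**Theorem 3.** *For every $\alpha\in[1,2]$,*
$$\mathrm{ex}_\alpha(\mathsf{Int}_2)=\mathrm{ex}_\alpha(\mathsf{Unamb})=\mathrm{ex}_\alpha(\mathsf{Poly})\le \mathrm{ex}_\alpha(\mathsf{Det})\le\alpha+1,$$
$$\mathrm{ex}_\alpha(\mathsf{Int}_3)\le \mathrm{ex}_\alpha(\mathsf{Fin})\le\alpha+2.$$

The two upper bounds are direct applications of the sparse product of Chistikov and Rino [6]. What is new is that the reductions preserve density, and that two of them are equivalences.

The hypotheses used in [1] imply $\mathrm{ex}_1(\mathsf{Int}_2)=2$ and $\mathrm{ex}_1(\mathsf{Int}_3)=3$, so the lower bounds of [1] are the case $\alpha=1$. Section 5.3 gives tight conditional bounds for every $\alpha$. Knowing the weakest sufficient assumption is useful because refutations of SETH, the usual support for the OV hypotheses, were announced in October 2026 (see the account in [8]). All three theorems above are unconditional.

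## 2. Disjoint progressions in linear time

The core of the unary problem, identified in [1], is the following. We are given moduli $1\le b_1<\dots<b_k$ with $\sum_i b_i\le n$, and sets $A_i\subseteq\{0,\dots,b_i-1\}$ stored as lists. We must decide whether the sets $R_i=A_i+b_i\mathbb Z$ are pairwise disjoint.

Write $A\bmod d=\{a\bmod d:a\in A\}$. By the Chinese remainder theorem,

$$(a+b_i\mathbb Z)\cap R_j\neq\emptyset\iff (a\bmod g)\in (A_j\bmod g),\qquad\text{where } g=\gcd(b_i,b_j).\tag{1}$$

The analysis in [1] charges $\gcd(b_i,b_j)$ to each pair of moduli. We instead process the moduli in increasing order, scan only the residues of the smaller modulus in each pair, and stop at the first collision. Having found no collision so far then bounds the cost of the next stage.

**Lemma 4.** *If $R_1,\dots,R_{j-1}$ are pairwise disjoint, then $\sum_{i<j}|A_i|\le b_j$.*

*Proof.* The set $R_i$ has density $|A_i|/b_i$ in $\mathbb Z$. Disjointness gives $\sum_{i<j}|A_i|/b_j\le\sum_{i<j}|A_i|/b_i\le1$. ∎

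It remains to make each test (1) take constant time. Let $p(x)$ be the least prime factor of $x$. The linear sieve [14] tabulates $p(x)$ for $2\le x\le n$ in time $O(n)$. Part (ii) of the next lemma refines the divisor recursion of [1], which takes time $O(b\log^2 b)$.

**Lemma 5.** *Given this table, an integer $b\le n$ and a set $A\subseteq\{0,\dots,b-1\}$, one can compute the following in time $O(b)$:*

*(i) the values $\gcd(x,b)$ for all $1\le x\le b$;*

*(ii) the characteristic bit vectors of $A\bmod d$ for all divisors $d$ of $b$.*

*Proof.* (i) Put $g(x)=\gcd(x,b)$, so that $g(1)=1$. Let $x>1$ and $p=p(x)$. Comparing exponents of $p$ shows that $g(x)=p\,g(x/p)$ if this number divides $b$, and that $g(x)=g(x/p)$ otherwise.

(ii) We pack the vectors into words of $w=\Theta(\log n)$ bits, and keep pointers to them in an array indexed by $d$. The vector for $d=b$ takes time $O(b)$ to build.

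Go through the divisors $q>1$ of $b$ in increasing order, finding them by a scan of $2,\dots,b$. Put $p=p(q)$ and $d=b/q$. The vector for $dp=b/(q/p)$ is already known. The vector for $d$ is the bitwise OR of its $p$ consecutive blocks of length $d$. Using shifts, this takes time $O(p(1+d/w))$. The total time is therefore

$$O\Big(b+\sum_{q\mid b,\ q>1}p(q)+\frac bw\sum_{q\mid b,\ q>1}\frac{p(q)}q\Big).\tag{2}$$

In the first sum, the prime values of $q$ contribute at most $b$. There are at most $2\sqrt b$ composite values, and each has $p(q)\le\sqrt b$. So the first sum is at most $3b$.

For the second sum, let $p_1<\dots<p_r$ be the prime factors of $b$, so that $p_l\ge l+1$. If $p(q)=p_j$, then all prime factors of $q/p_j$ are among $p_j,\dots,p_r$. Hence

$$\sum_{q\mid b,\ q>1}\frac{p(q)}q\le\sum_{j=1}^r\prod_{l=j}^r\frac{p_l}{p_l-1}\le\sum_{j=1}^r\prod_{l=j}^r\frac{l+1}{l}=\sum_{j=1}^r\frac{r+1}j=O(r\log(r+1)).$$

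Since $b\ge(r+1)!$, this is $O(\log b)=O(w)$. Thus (2) is $O(b)$. ∎

Without packing, the same proof gives time $O(b\log (2b))$.

**Proposition 6.** *In time $O(n)$, one can either verify that $R_1,\dots,R_k$ are pairwise disjoint, or find $i<j$ and an element of $R_i\cap R_j$.*

*Proof.* Run the sieve. Then perform the following stage for $j=1,\dots,k$.

> Apply Lemma 5 to $(b_j,A_j)$. For every $i<j$ and every $a\in A_i$, perform test (1). Stop the whole algorithm as soon as a test finds an intersection.

Correctness follows from (1). Since $b_i<b_j$, the value $\gcd(b_i,b_j)$ is in the table, so each test takes constant time.

If stage $j$ is reached, then $R_1,\dots,R_{j-1}$ are pairwise disjoint. By Lemma 4, the stage performs at most $b_j$ tests. The loop over $i$ has fewer than $b_j$ iterations, because the moduli are distinct. So stage $j$ takes time $O(b_j)$, and the total is $O(n)$.

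If the test for $a\in A_i$ finds an intersection, then one of the numbers $a+tb_i$ with $0\le t<b_j$ lies in $R_j$. We find it by trying them all. ∎

## 3. Proof of Theorem 1

A linear-time reduction to the problem of Section 2 appears in [1]. We give a shorter, self-contained one that also yields a witness and the sharp bound on $m$. Step 1 is as in [1].

Trim the automaton in linear time and view it as a digraph. We may assume that $n\ge1$ states remain.

**Step 1: the cycle structure.** Compute the strongly connected components.

Suppose some state has two outgoing edges inside its own component. Extend them to closed walks $c_1,c_2$ at that state. Then $c_1c_2$ and $c_2c_1$ are different walks of equal length. By trimness, they extend to two accepting runs of equal length.

Otherwise, every component that contains an edge is a simple cycle. Suppose a cycle of length $b$ can reach a different cycle of length $b'$. Take an accepting run that visits both. Insert either $b'$ turns around the first cycle or $b$ turns around the second. This gives two different accepting runs of equal length.

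Both situations are detected by one pass over the components in reverse topological order. A constant number of graph searches then gives the length of the witness.

Assume from now on that neither situation occurs. Each accepting run then meets at most one cycle, and does so in one contiguous segment.

Call an accepting run *basic* if it repeats no state. Its *type* is $(\ell,b)$, where $\ell<n$ is its length and $b$ is the length of the cycle it meets. We put $b=0$ if it meets none. Every accepting run arises from a unique basic run by inserting a unique number $t\ge0$ of full turns, with $t=0$ if $b=0$. Its length is $\ell+tb$.

**Step 2: listing the basic runs.** Add a source $s$ with edges to $I$, and a sink $f$ with edges from $F$. Delete the cycle edges and contract each cycle to one node, keeping parallel edges. The result is an acyclic multigraph $H$ in which every node lies on an $s$–$f$ path. These paths correspond bijectively to the basic runs.

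Number the states of each cycle of length $b$ consecutively by $\pi(v)\in\{0,\dots,b-1\}$, and put $\beta(v)=b$ for these states. For all other vertices, put $\pi(v)=\beta(v)=0$. Give the edge of $H$ that comes from $(u,v)$ the label

$$\big(1,\ \pi(u)-\pi(v),\ \beta(v)\big)\in\mathbb Z^3.$$

Suppose the labels on an $s$–$f$ path sum to $(h,z,b)$. If $b=0$, the basic run has type $(h-2,0)$. Otherwise, $z$ is the exit position minus the entry position on the cycle, and the type is $(h-2+(z\bmod b),\,b)$.

For a node $v$, let $\mathrm{next}(v)$ be the first node of out-degree different from 1 on the forced path starting at $v$. This may be $v$ itself. In reverse topological order, compute $\mathrm{next}(v)$ and the label sum of the forced path, for all $v$. This takes linear time.

Now enumerate the $s$–$f$ paths and their label sums by backtracking. On arrival at a node $v$, jump directly to $\mathrm{next}(v)$. Stop early if $n+1$ paths have been found.

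Every internal node of the search tree has at least two children, and the depth is at most $n+1$. A visited node lies either on the current branch or in a fully explored subtree. Such a subtree has fewer than twice as many nodes as leaves. So the enumeration takes time $O(n)$.

**Step 3: short words.** For each listed basic run, mark in an array the lengths $\ell+tb<n$ of the runs that arise from it. If a length is marked twice, return it and stop. At most $n+1$ marks are made.

If the enumeration stopped early, a repeated mark must occur, because $n+1$ basic runs have lengths in $\{0,\dots,n-1\}$. So if we pass this step, we have listed all basic runs, and no word of length less than $n$ has two accepting runs.

**Step 4: long words.** For $x\ge n$, the accepting runs of length $x$ correspond bijectively to the basic runs whose type $(\ell,b)$ satisfies $b>0$ and $x\equiv\ell\pmod b$. Hence the automaton is unambiguous if and only if the classes $\ell+b\mathbb Z$, one for each basic run with $b>0$, are pairwise disjoint.

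The cycles are disjoint, so the distinct values of $b$ sum to at most $n$. Bucket-sort the basic runs by $b$. For each $b$, record the residues $\ell\bmod b$ in an array of length $b$. A repeated residue is a collision. If there is none, apply Proposition 6.

Given a common element of two classes, add a multiple of the product of their moduli to make it at least $n$. The result is the length of a word with two accepting runs. The whole algorithm takes time $O(n+m)$.

**The number of transitions.** Let the automaton be trim and unambiguous, with $c$ cycles of total length $B$. Then $H$ has $m+|I|+|F|-B$ edges and $n+2-B+c$ nodes.

The number of leaves of a rooted tree is 1 plus the sum, over internal nodes, of the number of children minus 1. Apply this to the tree of all paths from $s$, in which every node of $H$ occurs. The number $P$ of basic runs satisfies

$$P\ge1+\sum_{v\ne f}(\deg^+_H(v)-1)=m+|I|+|F|-n-c.$$

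A basic run avoids at least $c-1$ cycles, so its length lies in $\{0,\dots,n-c\}$. These lengths are distinct, so $P\le n-c+1$. Therefore $m+|I|+|F|\le2n+1$. Equality holds for an $n$-cycle with one initial state and all states final.

On a trim input, we may thus answer "ambiguous" as soon as we have read $2n$ transitions. ∎

## 4. Proof of Theorem 2

Write $\Gamma(S)=\sum_{a,b\in S}\gcd(a,b)$ and $\Sigma(S)=\sum_{a\in S}a$. Let $N$ be large, and put

$$L=\log N,\qquad \Lambda=\log L,\qquad \kappa_p=2\log p-\Lambda\quad\text{for primes }p>L.$$

Mertens' theorem states that $\sum_{p\le x}1/p=\log\log x+\text{const}+O(1/\log x)$. By partial summation, uniformly for $Y\ge e^{\Lambda^2}$,

$$\sum_{L<p\le Y}\frac1{p\kappa_p}=\int_\Lambda^{\log Y}\frac{du}{u(2u-\Lambda)}+O(\Lambda^{-2})=\frac{\log2}{\Lambda}+O(\Lambda^{-2}).\tag{3}$$

### 4.1 Upper bound

We bound $\Gamma(S)$ by the norm of a divisor operator of the kind studied in [11]. We then bound the logarithm of that operator by an entropy argument, in the style of entropy proofs of isoperimetric inequalities on the hypercube.

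Let $S\neq\emptyset$ satisfy $\Sigma(S)\le N$, and let $D$ be the set of all divisors of elements of $S$. Then

$$\Sigma(D)\le\sum_{a\in S}\sum_{j\le N}\frac aj\le N(1+L).\tag{4}$$

**An operator bound.** Extend vectors in $\mathbb R^D$ by zero outside $D$, and define $(V_jx)_d=x_{jd}$. Since $D$ is closed under taking divisors, $V_iV_j=V_{ij}$. Also $\|V_j\|\le1$, and $V_j=0$ for $j>N$. The operators $V_p$ commute and are nilpotent, so

$$T:=\sum_{j\ge1}\frac{V_j}{\sqrt j}=\prod_{p\le N}\Big(\mathrm{Id}-\frac{V_p}{\sqrt p}\Big)^{-1}=e^U,\qquad\text{where } U=\sum_{p\le N}\sum_{k\ge1}\frac{V_{p^k}}{k\,p^{k/2}}.$$

Put $x_a=\sqrt a$ for $a\in S$, and $x_a=0$ otherwise. Then $\|x\|^2\le N$ and $(Tx)_d=\sqrt d\,\#\{a\in S:d\mid a\}$. Since $\gcd(a,b)\le\sum_{d\mid a,\,d\mid b}d$, we have $\Gamma(S)\le\|Tx\|^2$.

Let $\lambda=\max_{\|y\|=1}\langle Uy,y\rangle$. Then

$$\frac{d}{dt}\|e^{tU}x\|^2=2\langle Ue^{tU}x,e^{tU}x\rangle\le2\lambda\|e^{tU}x\|^2,$$

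and hence

$$\Gamma(S)\le Ne^{2\lambda}.\tag{5}$$

The entries of $U$ are nonnegative, so $\lambda$ is attained at a unit vector $y\ge0$. The terms of $U$ with $k\ge2$ have total norm $O(\sum_{p\le N}1/p)=O(\Lambda)$. Thus

$$\lambda\le\sum_{p\le N}\frac{\langle V_py,y\rangle}{\sqrt p}+O(\Lambda).\tag{6}$$

**An entropy bound.** Let $X$ be a random element of $D$ with $\Pr[X=d]=y_d^2$, and let $\mathbb H$ denote entropy. Jensen's inequality and (4) give

$$\mathbb H(X)+\mathbb E\log X=\mathbb E\log\frac X{y_X^2}\le\log\Sigma(D)\le L+\log(1+L).$$

Let $X_p$ be the exponent of $p$ in $X$, and let $X^{(p)}=X/p^{X_p}$. Define

$$h_p=\mathbb H(X_p\mid X^{(p)})+\mathbb E[X_p]\log p.$$

By the chain rule, and because conditioning does not increase entropy, $\sum_p\mathbb H(X_p\mid X^{(p)})\le\mathbb H(X)$. Therefore

$$\sum_{p\le N}h_p\le L+\log(1+L).\tag{7}$$

**One prime at a time.** Put

$$\tau=\frac12\sqrt{\frac{\log2}{L\Lambda}},\qquad \eta_p=\max_{0\le r\le1}\Big(\frac r{\sqrt p}-\tau r^2\log\frac p{r^2}\Big),$$

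where the expression is $0$ at $r=0$. We claim that

$$\frac{\langle V_py,y\rangle}{\sqrt p}\le\tau h_p+\eta_p.\tag{8}$$

Fix a value $v$ of $X^{(p)}$ with probability $\mu_v>0$. Put $z_j=y_{vp^j}/\sqrt{\mu_v}$, so that $\sum_{j\ge0}z_j^2=1$. Put $r=(\sum_{j\ge1}z_j^2)^{1/2}$. By Cauchy–Schwarz, the contribution of $v$ to $\langle V_py,y\rangle$ is

$$\mu_v\sum_{j\ge0}z_jz_{j+1}\le\mu_vr.$$

Since $z_j^2\le r^2$ for $j\ge1$, its contribution to $h_p$ is

$$\mu_v\sum_{j\ge0}z_j^2\Big(\log\frac1{z_j^2}+j\log p\Big)\ge\mu_vr^2\log\frac p{r^2}.$$

Summing over $v$ proves (8).

For $p\le L$, we use $\eta_p\le p^{-1/2}$. By Chebyshev's bound on the number of primes, these terms sum to $O(\sqrt L/\Lambda)$.

For $p>L$, the expression defining $\eta_p$ can be positive only if $r<1/(\tau\sqrt p\log p)$. For large $N$, this implies

$$p/r^2>p^2\tau^2\Lambda^2\ge p^2/L,$$

so that $\log(p/r^2)\ge\kappa_p$. Hence

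$$\eta_p\le\max_{r\ge0}\Big(\frac r{\sqrt p}-\tau\kappa_pr^2\Big)=\frac1{4\tau p\kappa_p}.$$

Combining these estimates with (3), (6), (7) and (8) gives

$$\lambda\le\tau L+\frac{\log2}{4\tau\Lambda}+O\Big(\frac{\sqrt L}\Lambda\Big)=\sqrt{\frac{L\log2}\Lambda}+O\Big(\frac{\sqrt L}\Lambda\Big).$$

By (5), this proves the upper bound.

### 4.2 Lower bound

We use multiplicative weights, as in Soundararajan's resonance method [13], but with $\kappa_p$ in place of $\log p$. We then pass to a level set of the weights.

Fix $0<\varepsilon<1/4$. Let $\mathcal P$ be the set of primes in $(L,e^{\Lambda^2}]$. All sums and products over $p$ below range over $\mathcal P$. Put

$$M=\sum_p\frac1{p\kappa_p},\qquad\theta=\sqrt{\frac{(1-2\varepsilon)L}M},\qquad r_p=\frac\theta{\kappa_p\sqrt p}.$$

By (3), $M\sim(\log2)/\Lambda$ and $\theta\asymp\sqrt{L\Lambda}$. Also $\Lambda\le\kappa_p\le2\Lambda^2$. Hence, uniformly for $p\in\mathcal P$,

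$$r_p=O(\Lambda^{-1/2}),\qquad\frac{r_p}{\sqrt p}=\frac{\kappa_p}\theta r_p^2=o(r_p^2),\qquad\log\frac p{r_p^2}=\kappa_p+O(\log\Lambda)\sim\kappa_p.\tag{9}$$

The definitions also give

$$\sum_pr_p^2\kappa_p=(1-2\varepsilon)L,\qquad\sum_p\frac{r_p}{\sqrt p}=\sqrt{(1-2\varepsilon)LM}.\tag{10}$$

Let $\Omega$ be the set of squarefree products of primes in $\mathcal P$, including 1. For $a\in\Omega$, let $W(a)=\prod_{p\mid a}p/r_p^2\ge1$. Define

$$Z_0=\sum_{a\in\Omega}\frac a{W(a)}=\prod_p(1+r_p^2),$$

$$Z=\sum_{a,b\in\Omega}\frac{\gcd(a,b)}{\sqrt{W(a)W(b)}}=\prod_p\Big(1+r_p^2+\frac{2r_p}{\sqrt p}\Big).$$

By (9) and (10),

$$\log Z_0\le \frac L\Lambda,\qquad\log\frac Z{Z_0}=(2+o(1))\sqrt{\frac{(1-2\varepsilon)L\log2}\Lambda}.\tag{11}$$

Choose a random pair $(a,b)\in\Omega^2$ with probability proportional to its term in $Z$. The events $p\mid a$ are independent, and by (9) they have probabilities $(1+o(1))r_p^2$. So $\log W(a)$ is a sum of independent variables with values in $[0,O(\Lambda^2)]$. By (9) and (10), its mean is $(1-2\varepsilon+o(1))L$. Its variance is therefore $O(\Lambda^2L)$. The same holds for $\log W(b)$.

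Let $J=\lfloor(1-\varepsilon)L\rfloor$. By Chebyshev's inequality, both $\log W(a)$ and $\log W(b)$ are less than $J$ with probability at least $1/2$.

For $0\le j<J$, let $S_j=\{a\in\Omega:j\le\log W(a)<j+1\}$. For large $N$, (11) gives

$$\Sigma(S_j)\le e^{j+1}Z_0\le N.$$

The identity $\gcd(a,b)=\sum_{d\mid a,\,d\mid b}\varphi(d)$ and Cauchy–Schwarz give

$$\sum_{a\in S_i,\,b\in S_j}\gcd(a,b)\le\sqrt{\Gamma(S_i)\Gamma(S_j)}.$$

It follows that

$$\frac Z2\le\sum_{i,j<J}e^{-(i+j)/2}\sqrt{\Gamma(S_i)\Gamma(S_j)}\le J^2\max_{j<J}e^{-j}\Gamma(S_j).$$

So some nonempty $S_j$ satisfies $\Gamma(S_j)/\Sigma(S_j)\ge Z/(2eL^2Z_0)$. Multiply all its elements by $\lfloor N/\Sigma(S_j)\rfloor$. This preserves the ratio and puts the sum in $[N/2,N]$. Hence

$$G(N)\ge\frac N{4eL^2}\cdot\frac Z{Z_0}.$$

Apply (11) and let $\varepsilon\to0$. ∎

## 5. Binary alphabets: proof of Theorem 3

In $\mathsf{Det}$, the weights are integers that fit in a machine word. As usual, the deterministic automaton may have final weights.

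### 5.1 Reductions

Each reduction below takes time $O(m+n\log n)$. It produces $O(n\log n)$ states and $O(m+n\log n)$ transitions. It therefore gives an inequality between the exponents $\mathrm{ex}_\alpha$, for every $\alpha$.

We may use a constant number of extra letters. To remove them, encode all letters by binary words of a common length $c$. Attach to each state a complete binary tree of depth $c-1$. Let each original transition leave from the appropriate leaf, reading the last bit. This adds constantly many states and transitions per state. It preserves determinism and gives a weight-preserving bijection between accepting runs.

Give all input states distinct binary names of length $h=\lceil\log_2(n+1)\rceil$.

The reductions in [1] start from DFAs, which are necessarily sparse over a binary alphabet. The next lemma lets us start from arbitrary NFAs.

**Lemma 7.** *Fix $k$. Given binary NFAs $\mathcal N_1,\dots,\mathcal N_k$, one can construct, within the bounds above, unambiguous binary NFAs $\mathcal U_1,\dots,\mathcal U_k$ that accept a common word if and only if the $\mathcal N_i$ do.*

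*Proof.* Replace each state $q$ of $\mathcal N_i$ by a chain $q_0,\dots,q_{kh}$. The chain reads exactly those strings of $kh$ bits whose $i$-th group of $h$ bits is the name of $q$. Replace each transition $(p,a,q)$ by $(p_{kh},a,q_0)$. Make $q_0$ initial if $q$ is initial, and make $q_{kh}$ final if $q$ is final.

Then $\mathcal U_i$ accepts exactly the words $z_0a_1z_1\cdots a_\ell z_\ell$ with $|z_j|=kh$ in which the $i$-th groups of $z_0,\dots,z_\ell$ spell an accepting run of $\mathcal N_i$ on $a_1\cdots a_\ell$. The word determines the run, so $\mathcal U_i$ is unambiguous. Common words of the $\mathcal U_i$ correspond to $k$-tuples of accepting runs of the $\mathcal N_i$ on one word. ∎

Let $\mathcal L_i$ be the language of $\mathcal U_i$. To *connect $x$ to $y$ through $\mathcal U_i$*, add transitions labelled $\triangleright$ from $x$ to the initial states of $\mathcal U_i$, and transitions labelled $\triangleleft$ from its final states to $y$. Write $[v]$ for the *block* ${\triangleright}v{\triangleleft}$. The next two gadgets follow [1].

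**From $\mathsf{Int}_2$ to $\mathsf{Unamb}$ and $\mathsf{Poly}$.** Take a new state $x$ as the only initial and final state. Connect it to itself through $\mathcal U_1$ and through $\mathcal U_2$. Only sequences of blocks are accepted, and $[v_1]\cdots[v_r]$ has $\prod_j|\{i:v_j\in\mathcal L_i\}|$ accepting runs.

If $\mathcal L_1\cap\mathcal L_2=\emptyset$, the automaton is unambiguous. If $v\in\mathcal L_1\cap\mathcal L_2$, then $[v]^r$ has $2^r$ accepting runs.

**From $\mathsf{Int}_3$ to $\mathsf{Fin}$.** Take new states $x$ and $y$ as the only initial state and the only final state, respectively. Connect $x$ to $x$ through $\mathcal U_1$, $x$ to $y$ through $\mathcal U_2$, and $y$ to $y$ through $\mathcal U_3$.

An accepting run on $[v_1]\cdots[v_r]$ is determined by the index of the block read in $\mathcal U_2$. If three indices $j<j'<j''$ occur, then $v_{j'}\in\mathcal L_1\cap\mathcal L_2\cap\mathcal L_3$. So if the intersection is empty, every word has at most two accepting runs. If the intersection contains $v$, then $[v]^r$ has $r$ accepting runs.

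**From $\mathsf{Int}_2$ to $\mathsf{Det}$.** The reduction in [1] outputs an ambiguous automaton on negative instances. We use a different gadget, whose output is always unambiguous.

Take new states $x_1,x_2$ as the initial states, and a new state $f$ as the only final state. Connect $x_i$ to itself through $\mathcal U_i$, and add a transition from $x_i$ to $f$ on a new letter $\sigma_i$. Transitions entering $x_2$ have weight 1, and all others have weight 0. The last letter determines $i$, so the automaton is unambiguous.

Suppose $v\in\mathcal L_1\cap\mathcal L_2$. Then the weights of $[v]^r\sigma_1$ and $[v]^r\sigma_2$ differ by $r$. In a deterministic automaton this difference is bounded, also after binary encoding. So no equivalent deterministic automaton exists.

Suppose instead that $\mathcal L_1\cap\mathcal L_2=\emptyset$. Then the weight of an accepted word is the number of its blocks $[v]$ with $v\in\mathcal L_2$. To compute this deterministically, run a DFA for the accepted language alongside a DFA for $\mathcal L_2$ that restarts at each block.

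**From $\mathsf{Poly}$ to $\mathsf{Unamb}$.** A trim NFA is polynomially ambiguous if and only if no state has two different closed runs on the same word [2]. Trim the input. For each strongly connected component $C$, let $\mathcal A_C$ be the restriction to $C$, with one arbitrary state as its only initial and final state.

By strong connectivity, the criterion holds if and only if every $\mathcal A_C$ is unambiguous. Prefix the $\mathcal A_C$ with paths reading distinct words of length $h$, and take the disjoint union. The result is unambiguous exactly when all the $\mathcal A_C$ are.

**From $\mathsf{Unamb}$ to $\mathsf{Int}_2$.** Let $\mathcal N_{=}$ accept the words $u{\triangleright}zv$ with $|z|=h$ such that $\mathcal A$ has an accepting run on $uv$ whose state after $u$ is named $z$. Define $\mathcal N_{\ne}$ in the same way, but require the name to differ from $z$.

Each of these automata consists of two copies of $\mathcal A$, joined at each state by a comparison gadget of size $O(h)$. They accept a common word if and only if two accepting runs of $\mathcal A$ on one word differ at some position.

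### 5.2 Upper bounds

Trim $\mathcal A$, and assume for notation that $m\ge n$. For fixed $k$, the construction of [6] advances $k$ copies of $\mathcal A$ one at a time while remembering the current letter. It gives a graph $P_k$ of size $O(mn^{k-1})$ whose vertex set contains $Q^k$. Walks between vertices of $Q^k$ correspond to $k$-tuples of runs on a common word, and every cycle meets $Q^k$.

A trim unambiguous weighted automaton is determinisable if and only if it has the twins property [4]. This property says that, at any two states reachable on a common word, closed runs with equal labels have equal weights. Give $P_2$ the weights of the first copy and the negated weights of the second. The property then says that every cycle reachable from $I\times I$ has weight zero. This is tested in linear time by computing a potential in each strongly connected component [1, Section 5]. So $\mathsf{Det}$ takes time $O(mn)$.

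A trim NFA is not finitely ambiguous if and only if $P_3$ has a walk from $(p,p,q)$ to $(p,q,q)$ for some $p\ne q$ [2]. As in [2, 3], add special edges $(p,q,q)\to(p,p,q)$ for all $p\neq q$, and test whether one of them lies on a cycle.

A required walk clearly gives such a cycle. Conversely, cut such a cycle at a special edge. If other special edges remain, delete them, and let the middle coordinate copy the third from the first of them onwards. Special edges change only the middle coordinate, so this gives a required walk. Thus $\mathsf{Fin}$ takes time $O(mn^2)$. This completes the proof of Theorem 3. ∎

### 5.3 Tightness at every density

The NFA Acceptance hypothesis [7] implies the following for all $\alpha\in[1,2]$ and $\varepsilon>0$. No $O(n^{\alpha+1-\varepsilon})$-time algorithm decides whether a binary NFA with $n$ states and $\Theta(n^\alpha)$ transitions accepts a given word of length $\Theta(n)$. This problem is a special case of $\mathsf{Int}_2$. Under the hypothesis, Theorem 3 therefore gives

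$$\mathrm{ex}_\alpha(\mathsf{Unamb})=\mathrm{ex}_\alpha(\mathsf{Poly})=\mathrm{ex}_\alpha(\mathsf{Det})=\alpha+1\qquad\text{for all }\alpha\in[1,2].$$

For $\mathsf{Fin}$ we use cliques, as Chistikov and Rino [6] do for intersection emptiness. The following version works over a fixed alphabet at every density.

**Lemma 8.** *Fix integers $1\le c\le a$, and let $K=3a+c$. Detecting a $K$-clique in a graph with $\nu$ vertices reduces, in time $O(\nu^{a+c})$, to $\mathsf{Int}_3$ with $O(\nu^{a+1})$ states and $O(\nu^{a+c})$ transitions.*

*Proof.* By taking $K$ copies of the vertex set, we may assume that the graph is $K$-partite. For a set $J$ of parts, a *$J$-clique* is a clique consisting of one vertex from each part in $J$.

Divide the parts into groups $J_0,J_1,J_2,J_3$ of sizes $c,a,a,a$. Obtain $J_1'$ from $J_1$ by replacing $c$ of its parts with $J_0$. Put $J_2'=J_2$ and $J_3'=J_3$.

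For a clique $T$, let $C_T$ be a chain that reads the characteristic vector of a vertex set $X$. It checks that $T\subseteq X$, and that every vertex of $X\setminus T$ is adjacent to all of $T$. Each bit is checked separately, so $C_T$ has size $O(\nu)$.

The automaton $\mathcal N_i$ starts in any of the chains $C_T$, one for each $J_i$-clique $T$. It accepts at the end of any chain in a second family $C_{T'}$, one for each $J'_i$-clique $T'$. A transition on a separator letter leads from the end of $C_T$ to the start of $C_{T'}$ exactly when $T\cup T'$ is a $(J_i\cup J_i')$-clique. There are $O(\nu^{a+c})$ such transitions. For $i=2,3$, they force $T=T'$.

A word accepted by all three automata yields cliques $T_1\cup T_2\cup T_3$, $T_1'\cup T_2\cup T_3$ and $T_1\cup T_1'$. Their union is a $K$-clique. Conversely, given a $K$-clique, the vectors of $T_1\cup T_2\cup T_3$ and $T_1'\cup T_2\cup T_3$, joined by the separator, form a common word. ∎

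Take $a\ge6/\varepsilon$ and $c=\max\{1,\lfloor(\alpha-1)a\rfloor\}$. Then $a+c\le\alpha(a+1)$ and $(a+1)(\alpha+2-\varepsilon)\le K-1$. So an $O(n^{\alpha+2-\varepsilon})$-time algorithm for $\mathsf{Fin}$ at density $\alpha$ would detect $K$-cliques in time $O(\nu^{K-1})$.

The combinatorial clique hypothesis (see [7]) rules this out for *combinatorial* algorithms, the customary informal term for algorithms that avoid fast matrix multiplication. We do not prove this lower bound for unrestricted algorithms when $\alpha>1$. We also leave open whether $\mathsf{Fin}$ reduces back to $\mathsf{Int}_3$, and whether $\mathsf{Det}$ reduces back to $\mathsf{Int}_2$.

## References

1. K. Drabik, A. Dürr, F. Frei, F. Mazowiecki, K. Węgrzycki. Fine-grained complexity of ambiguity problems on automata and directed graphs. arXiv:2501.14725.
2. A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theoret. Comput. Sci.* 88 (1991).
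3. C. Allauzen, M. Mohri, A. Rastogi. General algorithms for testing the ambiguity of finite automata and the double-tape ambiguity of finite-state transducers. *Int. J. Found. Comput. Sci.* 22 (2011).
4. M. Mohri. Finite-state transducers in language and speech processing. *Comput. Linguist.* 23 (1997).
5. C. Allauzen, M. Mohri. Efficient algorithms for testing the twins property. *J. Autom. Lang. Comb.* 8 (2003).
6. D. Chistikov, N. Rino. Intersecting dense automata. arXiv:2605.20421.
7. K. Bringmann, A. Grønlund, M. Künnemann, K. G. Larsen. The NFA Acceptance hypothesis: non-combinatorial and dynamic lower bounds. *TheoretiCS* (2024), article 22.
8. N. Chukhin. Exhaustive search is hard to beat in constant depth for Hyperclique and Orthogonal Vectors. arXiv:2611.06231.
9. A. Bondarenko, K. Seip. GCD sums and complete sets of square-free numbers. *Bull. Lond. Math. Soc.* 47 (2015).
10. R. de la Bretèche, G. Tenenbaum. Sommes de Gál et applications. *Proc. Lond. Math. Soc.* 119 (2019).
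11. T. Hilberdink. An arithmetical mapping and applications to Ω-results for the Riemann zeta function. *Acta Arith.* 139 (2009).
12. J. Fornal, Y.-C. Sun. On the problem of large gcd for disjoint residue classes. arXiv:2607.24655.
13. K. Soundararajan. Extreme values of zeta and L-functions. *Math. Ann.* 342 (2008).
14. D. Gries, J. Misra. A linear sieve algorithm for finding prime numbers. *Comm. ACM* 21 (1978).
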